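# The regret of cross-validation for choosing $k$ in the $k$-nearest neighbor classifier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of neighbors of the $k$-nearest neighbor ($k$NN) classifier is routinely chosen by minimizing the leave-one-out error over all values of $k$. We determine the cost of this choice. In every separable metric space and for every distribution, the risk of the selected classifier exceeds that of the best $k$ by at most $n^{-1/3}(\log n)^C$, where $C$ is an absolute constant. The exponent $1/3$ is optimal, already on the real line. Under a margin condition with exponent $\beta$, it becomes $(1+\beta)/(3+\beta)$, which is again optimal. The procedure is therefore universally consistent in $\mathbb R^d$, and it attains minimax rates over an explicit range of unknown smoothness and margin parameters. In the worst case, however, it is polynomially worse than leaving out half of the sample. The upper bounds cover every leave-$p$-out procedure. They rest on a one-sided deviation inequality for random signs on an arbitrary directed graph.

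## 1 Introduction

The $k$NN classifier labels a point by a vote among the $k$ closest observations. For deterministic $k$ its risk is well understood. Stone (1977) proved universal consistency in $\mathbb R^d$, Hall et al. (2008) derived risk expansions, and Chaudhuri and Dasgupta (2014) obtained rates in metric spaces. The best $k$ depends on the unknown distribution, and in practice it is usually chosen by cross-validation.

Most guarantees for a data-driven $k$ concern other problems or other procedures. Leave-one-out (L1O) selection was analyzed in least-squares regression by Li (1984), Györfi et al. (2002, Chap. 8) and Azadkia (2019). In classification there are results for the hold-out (Devroye et al., 1996, Chap. 26; Massart, 2007), its aggregated version (Maillard et al., 2021) and local choices of $k$ (Balsubramani et al., 2019).

For the $k$NN classifier, L1O has mainly been studied as an estimator at a fixed $k$ (Rogers and Wagner, 1978; Devroye and Wagner, 1979). Celisse and Mary-Huard (2018) extended this theory to leave-$p$-out (L$p$O) and left the behavior of the selected $k$ open. For L1O, their exponential inequalities and that of Devroye et al. (1996, Theorem 24.4) give deviations of order $k/\sqrt n$, with constants exponential in the dimension. They are silent when $k\ge\sqrt n$.

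Large values of $k$ pose a real obstacle. With purely random labels, $n$ even and $k=n-1$, the L1O estimate equals $1$ with probability of order $n^{-1/2}$, while the true error is $1/2$ (see Nachum et al., 2026, for a detailed study of this example). So no two-sided inequality can support a union bound over all $k$. To our knowledge, even the consistency of unrestricted L1O selection was unknown.

**Contributions.** Selection only requires that cross-validation does not *underestimate* the error. We prove such a bound simultaneously for all $k$, with no geometric assumption. We deduce $(i)$ a distribution-free oracle inequality, $(ii)$ a faster one under the margin condition, and $(iii)$ consistency and adaptation. Lower bounds show that the exponents in $(i)$ and $(ii)$ are exact for L1O.

Section 2 reduces L$p$O selection to a property of L1O. Section 3 states the deviation inequalities, and Section 4 contains the main results. The longer proofs are in the appendices.

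## 2 Model selection with the L$p$O estimator

### 2.1 Statistical framework

**Classification.** Let $(\mathcal X,\rho)$ be a separable metric space. The sample $\mathcal D_n$ consists of $n\ge2$ independent copies of $(X,Y)\in\mathcal X\times\{0,1\}$. Put $\eta(x)=\mathbb P(Y=1\mid X=x)$ and $f^\star=\mathbf 1\{\eta\ge1/2\}$. For a classifier $f$ with error probability $L(f)$, write
$$\mathcal E(f)=L(f)-L(f^\star)=\int_{\{f\ne f^\star\}}|2\eta-1|\,dP_X,\qquad \Delta(f)=P_X(f\neq f^\star).$$
The *margin condition* with parameters $\beta\ge0$ and $K\ge1$ is
$$P_X(|2\eta-1|\le u)\le Ku^\beta\quad\text{for all }u>0.\tag{2.1}$$
It always holds with $\beta=0$. Since it gives $\Delta(f)\le Ku^\beta+\mathcal E(f)/u$ for all $u$, it implies
$$\Delta(f)\le 2K\,\mathcal E(f)^{\beta/(1+\beta)}.\tag{2.2}$$
Following Chaudhuri and Dasgupta (2014), call $\eta$ *$(\alpha,c)$-smooth* if $|\eta(x)-\eta(x')|\le c\,P_X(B(x,\rho(x,x')))^\alpha$ for all $x,x'$, where balls are open.

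**The $k$NN algorithm.** The classifier $\mathcal A_k^{\mathcal D}$ predicts $1$ at $x$ when at least $k/2$ of the $k$ nearest neighbors of $x$ in $\mathcal D$ have label $1$. Distance ties go to the smallest index. Our benchmark is
$$\mathcal E^\star_N=\min_{1\le k\le N}\mathbb E\,\mathcal E(\mathcal A_k^{\mathcal D_N}).$$

**Leave-$p$-out selection.** Let $\mathcal D^e$ be the subsample indexed by $e$. For $1\le p\le n-1$, set
$$\widehat R_p(k,\mathcal D_n)=\binom np^{-1}\sum_{|e|=n-p}\frac1p\sum_{i\notin e}\mathbf 1\{\mathcal A_k^{\mathcal D^e}(X_i)\ne Y_i\},$$
and let $\hat k_p$ be any minimizer over $1\le k\le n-p$. The selected classifier $\hat f_p$ is the $\hat k_p$NN rule trained on a uniformly random subsample of size $m=n-p+1$. In particular, $\hat f_1$ is the usual L1O-tuned classifier trained on the whole sample.

**Notation.** We write $\lambda_n=(1+\log n)^C$ and $\Lambda_n=\exp(C\sqrt{\log n})=n^{o(1)}$. The constant $C$ is absolute and may change from one occurrence to the next.

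### 2.2 $U$-statistics: reduction to the L1O estimator

Let $\widehat{\mathcal E}_p(k,\mathcal D_n)=\widehat R_p(k,\mathcal D_n)-n^{-1}\sum_i\mathbf 1\{f^\star(X_i)\neq Y_i\}$. For $0\le\theta<1$, define
$$\Gamma_m(\theta)=\mathbb E\max_{k<m}\Big[(1-\theta)\,\mathcal E(\mathcal A_k^{\mathcal D_m})-\widehat{\mathcal E}_1(k,\mathcal D_m)\Big].$$

**Lemma 2.1.** *With $m=n-p+1$, one has $(1-\theta)\,\mathbb E\,\mathcal E(\hat f_p)\le\mathcal E^\star_{n-p}+\Gamma_m(\theta)$.*

*Proof.* Group the pairs $(e,i)$ according to $v=e\cup\{i\}$. This shows that $\widehat{\mathcal E}_p(k,\mathcal D_n)$ is the average of $\widehat{\mathcal E}_1(k,\mathcal D^v)$ over $|v|=m$ (Celisse and Mary-Huard, 2018, Theorem 2.1). Hence
$$(1-\theta)\,\mathbb E\,\mathcal E(\hat f_p)\le\mathbb E\,\widehat{\mathcal E}_p(\hat k_p,\mathcal D_n)+\Gamma_m(\theta).$$
The first term on the right is at most $\min_k\mathbb E\,\widehat{\mathcal E}_p(k,\mathcal D_n)=\mathcal E^\star_{n-p}$. ∎

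## 3 One-sided concentration inequalities

Let $A\in\{0,1\}^{n\times n}$ have zero diagonal and rows $A_i$. Let $t_1,\dots,t_n$ be real numbers and let $\varepsilon$ be uniform on $\{-1,1\}^n$. Put
$$S_i=A_i\varepsilon-t_i,\qquad W=\{i:S_i>0\}.$$
After moving each $t_i$ without changing $W$, we assume that $S_i$ is always an odd integer.

**Theorem 3.1.** *With probability at least $1-n^{-5}$,*
$$\sum_{i\in W}\varepsilon_i\le\min\big\{\lambda_n\,n^{2/3},\ \Lambda_n|W|^{2/3}\big\}.$$

There is no such bound from below. For the complete graph with $t_i=0$ and $n$ even, the sum equals $-n/2$ whenever $\sum_j\varepsilon_j=0$.

The difficulty is that many of the votes $S_i$ can be nearly tied at once. The next result shows that a few rows account for this.

**Proposition 3.1.** *Let $(\Lambda,M)$ be either $(\lambda_n,n)$ or $(\Lambda_n,|W|)$. With probability at least $1-n^{-6}$, there is a set of at most $\Lambda$ rows such that the Euclidean distances $d_i$ from $A_i$ to their span satisfy*
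$$\#\{i\in W:S_i\le u\,d_i\}\le\Lambda Mu\qquad\text{for all }u>0.\tag{3.1}$$

Both results are proved in Appendix A. Once the votes of these few rows are frozen, the remaining part is handled by telescoping over dyadic blocks, a device from the theory of uniformly stable algorithms (Feldman and Vondrák, 2019; Bousquet et al., 2020). Freezing can make $S_i$ depend on $\varepsilon_i$. Because the entries of $A$ are $0$ or $1$, this dependence is either negligible or of favorable sign for all but a few rows.

A ghost sample transfers Theorem 3.1 to the $k$NN rule (Appendix A.3).

**Theorem 3.2.** *For every distribution, with probability at least $1-n^{-2}$, all $1\le k\le n-1$ satisfy*
$$\mathcal E(\mathcal A_k^{\mathcal D_n})-\widehat{\mathcal E}_1(k,\mathcal D_n)\le n^{-1/3}\min\Big\{\lambda_n,\ \Lambda_n\big(\Delta(\mathcal A_k^{\mathcal D_n})+1/n\big)^{2/3}\Big\}.$$

## 4 Assessing the gap between the selected and the best $k$

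### 4.1 Upper bounds

**Theorem 4.1.** *Let $1\le p\le n-1$ and $m=n-p+1$. For every separable metric space and every distribution,*
$$\mathbb E\,\mathcal E(\hat f_p)\le\mathcal E^\star_{n-p}+\lambda_m\,m^{-1/3}.\tag{4.1}$$
*Under (2.1), for every $0<\theta<1$,*
$$(1-\theta)\,\mathbb E\,\mathcal E(\hat f_p)\le\mathcal E^\star_{n-p}+\frac{K^2}{\theta^2}\,\Lambda_m\,m^{-\frac{1+\beta}{3+\beta}}.\tag{4.2}$$

*Proof.* We bound $\Gamma_m(\theta)$ by Theorem 3.2 and apply Lemma 2.1. The exceptional event contributes at most $2m^{-2}$. Taking $\theta=0$ gives (4.1).

For (4.2), let $z=\mathcal E(\mathcal A_k^{\mathcal D_m})$. By (2.2), the deviation in Theorem 3.2 is at most $bz^\gamma+\Lambda_m/m$, where $b=(2K)^{2/3}\Lambda_m m^{-1/3}$ and $\gamma=\frac{2\beta}{3(1+\beta)}$. Now use
$$bz^\gamma\le\theta z+\theta^{-\gamma/(1-\gamma)}b^{1/(1-\gamma)},\tag{4.3}$$
with $\frac1{1-\gamma}=\frac{3(1+\beta)}{3+\beta}\le3$. ∎

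For large $p$, the classical hold-out argument (Massart, 2007) gives a smaller remainder. We record it for comparison.

**Proposition 4.1.** *Let $\tilde f_p$ be the $\hat k_p$NN rule trained on a uniformly random subsample of size $n-p$. Under (2.1), for every $0<\theta<1$,*
$$(1-\theta)\,\mathbb E\,\mathcal E(\tilde f_p)\le\mathcal E^\star_{n-p}+\frac{CK}{\theta}\Big(\frac{\log n}p\Big)^{\frac{1+\beta}{2+\beta}}.$$

*Proof.* We may assume $p\ge\log n$. Condition on $\mathcal D^e$. By Bernstein's inequality, with probability at least $1-n^{-2}$ and for all $k$, the excess risk of $\mathcal A_k^{\mathcal D^e}$ exceeds its hold-out estimate by at most $C(\Delta(\mathcal A_k^{\mathcal D^e})\log n/p)^{1/2}+C\log n/p$. Apply (2.2) and (4.3), then average over $e$ as in Lemma 2.1. ∎

### 4.2 Lower bounds

**Theorem 4.2.** *Fix $\beta\ge0$. There are $K\ge1$ and $c>0$ such that, for all large $n$, some distribution on a finite subset of $\mathbb R$ satisfies (2.1), has $\mathcal E^\star_N\le e^{-N/8}$ for all $N$, and yet*
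$$\mathbb P\Big(\mathcal E(\hat f_1)\ge c\,n^{-\frac{1+\beta}{3+\beta}}\Big)\ge\frac12.$$
*Moreover, its $\eta$ is $(\alpha,2^{\alpha-1})$-smooth for every $\alpha>0$ with $\alpha\beta\le1$.*

The proof is in Appendix B. Taking $\beta=0$ and using (4.1), we obtain for large $n$
$$c'\,n^{-1/3}\ \le\ \sup_{\mathcal X,\,P}\big[\mathbb E\,\mathcal E(\hat f_1)-\mathcal E^\star_{n-1}\big]\ \le\ \lambda_n\,n^{-1/3}.$$

The exponent has a simple explanation. On a cluster of $s$ points with nearly random labels, L1O typically undercounts the errors by about $\sqrt s$. It stays unbiased because a tied vote, of probability about $s^{-1/2}$, makes it overcount by about $s$. With $n^{1/3}$ clusters of size $n^{2/3}$, there is a constant probability that no tie occurs.

On the same distributions, Proposition 4.1 with $p=\lfloor n/2\rfloor$ gives the rate $(\log n/n)^{(1+\beta)/(2+\beta)}$. Thus $p=1$ is polynomially suboptimal for selection in the worst case.

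### 4.3 Consistency and minimax rates

**Corollary 4.1.**

1. *If some deterministic sequence $k_n$ is consistent for the distribution at hand, then $\mathbb E\,\mathcal E(\hat f_p)\to0$ whenever $n-p\to\infty$. In particular, $\hat f_1$ is universally consistent in $\mathbb R^d$.*
2. *Assume (2.1) and $\mathcal E^\star_{n-1}\ge n^{-\gamma}$ for large $n$, with $\gamma<\frac{1+\beta}{3+\beta}$. Then $\limsup_n\mathbb E\,\mathcal E(\hat f_1)/\mathcal E^\star_{n-1}\le1$.*
3. *If $\alpha(1+\beta)<1$, then uniformly over $(\alpha,c)$-smooth distributions satisfying (2.1),*
$$\mathbb E\,\mathcal E(\hat f_1)=O\big(n^{-\frac{\alpha(1+\beta)}{2\alpha+1}}\big).$$
*If $\alpha\beta\le1<\alpha(1+\beta)$, this fails for suitable $c$ and $K$.*

*Proof.* The first claim follows from (4.1) and Stone's theorem (Devroye et al., 1996, Theorem 6.4). The second follows from (4.2) with $\theta=1/\log n$. For the third, Chaudhuri and Dasgupta (2014, Theorem 7) prove that $\mathcal E^\star_N=O(N^{-\alpha(1+\beta)/(2\alpha+1)})$ over this class. Since $\frac\alpha{2\alpha+1}-\frac1{3+\beta}$ has the sign of $\alpha(1+\beta)-1$, Theorems 4.1 and 4.2 conclude. ∎

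For example, let $X$ have a density bounded below on $[0,1]^d$, and let $\eta$ be Hölder with exponent $s\le1$, so that $\alpha=s/d$. When $s(1+\beta)<d$, L1O attains the minimax rate $n^{-s(1+\beta)/(2s+d)}$ of Audibert and Tsybakov (2007). It loses no logarithmic factor and needs no knowledge of $s$ or $\beta$.

## 5 Discussion

The results justify choosing $k$ by cross-validation with no restriction on the candidates, the distribution or the dimension. They also identify the exact worst-case exponent of L1O for every margin parameter.

Some questions remain. The absolute constants produced by the proofs are far too large for numerical use, and we do not know whether $\Lambda_n$ can be replaced by $\lambda_n$. The distributions of Theorem 4.2 are discrete and depend on $n$, so regular densities may allow smaller remainders. For $p>1$, we have not determined the exact exponent, and we have not analyzed refitting on the whole sample.

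## A Proofs of the concentration inequalities

Write $\ell=\log n$. We assume that $n$ exceeds an absolute constant, since the statements are otherwise trivial for large $C$.

### A.1 Proof of Proposition 3.1

In the *global* case $M=n$, set $J=1$ and $r=\lceil\ell^2\rceil$. In the *local* case $M=|W|$, set
$$J=\lceil\sqrt\ell\,\rceil,\qquad a=\sqrt{200J},\qquad r=\lceil e^{a^2}\rceil.$$
In both cases put $\sigma=r^4$, and define $\pi_1,\dots,\pi_J$ by $\pi_j+\dots+\pi_J=16^{1-j}$. Then $r\ge\ell^2$ and $\pi_j\ge1/r$.

A *list* $R$ is a sequence of at most $2r$ row indices, with repetitions allowed. Let $A_R$ be the matrix of these rows and $\Sigma(R)=A_RA_R^\top+\sigma^2I$. For $|R|<2r$, define the regularized distance $\delta_i(R)$ by
$$\delta_i(R)^2=\sigma^2+\min_c\big(\|A_i-c^\top A_R\|^2+\sigma^2\|c\|^2\big).$$
This is the minimum of the quadratic form $\Sigma(R,i)$ over vectors with last coordinate $1$. The number $\delta_i(R)$ does not increase when $R$ is extended, and it dominates the distance from $A_i$ to the span of the rows in $R$.

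#### Step 1: splitting the coordinates

There is a partition of the coordinates into blocks $I_1,\dots,I_J$ such that, for all $j$ and all lists $R$, the matrix $\Sigma_j(R)=A_{R,I_j}A_{R,I_j}^\top+\pi_j\sigma^2I$ satisfies
$$\tfrac12\pi_j\Sigma(R)\preceq\Sigma_j(R)\preceq\tfrac32\pi_j\Sigma(R).\tag{A.1}$$

To see this, put each coordinate independently in $I_j$ with probability $\pi_j$. The columns $b_\nu$ of $\Sigma^{-1/2}A_R$ satisfy $\|b_\nu\|^2\le2r^{-7}$ and $\sum_\nu b_\nu b_\nu^\top\preceq I$, and
$$\Sigma^{-1/2}(\Sigma_j-\pi_j\Sigma)\Sigma^{-1/2}=\sum_\nu(\mathbf 1\{\nu\in I_j\}-\pi_j)\,b_\nu b_\nu^\top.$$
By Hoeffding's inequality, a given entry exceeds $1/(4r^2)$ in absolute value with probability at most $2e^{-r^3/16}$. There are at most $e^{3r\ell}$ choices of a list, a block and an entry. So for some partition, all these matrices have operator norm at most $1/(2r)\le\pi_j/2$. We fix such a partition.

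Let $\mathcal T$ be the event that $\|\Sigma_j(R)^{-1/2}A_{R,I_j}\varepsilon_{I_j}\|^2\le r^3/4$ for all $j$ and $R$. Each coordinate of this vector is a Rademacher sum of variance at most $1$. Hence $\mathbb P(\mathcal T^c)\le2e^{3r\ell-r^2/16}\le n^{-10}$.

#### Step 2: a Gaussian comparison

A *query* of row $i$ on block $j$ returns $A_{i,I_j}\varepsilon_{I_j}+\sqrt{\pi_j}\,\sigma g$, where $g$ is a fresh standard Gaussian variable. *Opening* block $j$ returns $\varepsilon_{I_j}$. Consider a procedure that chooses such operations sequentially, using only earlier outputs and auxiliary randomness. It makes at most $2r$ queries per block, and none on an open block. Its *transcript* records its choices and the outputs. Let $\mathcal N$ be the event that all its noise variables satisfy $|g|\le\ell$. Then $\mathbb P(\mathcal N^c\mid\varepsilon)\le4rJe^{-\ell^2/2}=o(1)$.

Define a second law $\mathbb Q$ on transcripts. Under $\mathbb Q$, queries are answered with a standard Gaussian vector in place of $\varepsilon$. When a block is opened, its signs are drawn from their $\mathbb P$-conditional law given the answers on that block.

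Let $R_j$ be the list queried on block $j$ and $y_j$ the vector of answers. The probabilities of the choices and the conditional laws of the opened blocks cancel in the likelihood ratio. Therefore
$$\frac{d\mathbb P}{d\mathbb Q}=\prod_{j=1}^J\frac{f_j(y_j)}{\varphi_j(y_j)},$$
where $f_j$ is the $\mathbb P$-density of the answers to the fixed list $R_j$, and $\varphi_j$ is the $N(0,\Sigma_j(R_j))$ density. On $\mathcal T\cap\mathcal N$ we have $\|\Sigma_j(R_j)^{-1/2}y_j\|\le r^{3/2}/2+\sqrt{2r}\,\ell\le r^{3/2}$. Lemma C.1 then bounds each factor by $2$. Thus every event $F$ determined by the transcript satisfies
$$\mathbb P(F\cap\mathcal T\cap\mathcal N)\le2^J\,\mathbb Q(F).\tag{A.2}$$

#### Step 3: the bad event

Fix $M_0\ge1$, with $M_0=n$ in the global case. Fix also $D\ge1$ and $w\ge2\sigma\ell$, and set
$$T(R)=\{i\in W:\ S_i\le w,\ \delta_i(R)\ge D\}.$$
Let $\mathcal B$ be the event that $\mathcal T$ holds, $|W|\le M_0$, and $|T(R)|>r^3M_0w/D$ for every list with $|R|<2r$. Steps 4 and 5 prove that
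$$\mathbb P(\mathcal B)\le n^{-8}.\tag{A.3}$$
We may assume $D\ge r^3w$, since otherwise $\mathcal B$ is empty.

Our procedures run in stages $j=1,\dots,J$, with blocks $1,\dots,j-1$ open during stage $j$. *Testing* row $i$ means querying it on each of the blocks $j,\dots,J$. Adding the answers to the known contribution of the open blocks and subtracting $t_i$ gives a number $\widetilde S_i$. On $\mathcal N$ we have $|\widetilde S_i-S_i|\le w$.

Let $R$ be the list of rows tested so far. Under $\mathbb Q$ and given the past, a test of row $i$ returns a Gaussian variable. Its mean $\mu_i$ and variance $v_i$ are functions of the transcript. The variance is the sum, over the unopened blocks $j'$, of the minimum of $\Sigma_{j'}(R,i)$ over vectors with last coordinate $1$. So (A.1) gives, during stage $j$,
$$\tfrac12\,16^{1-j}\delta_i(R)^2\le v_i\le\tfrac32\,16^{1-j}\delta_i(R)^2.\tag{A.4}$$
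In particular, $\delta_i(R)\ge D$ implies $\sqrt{v_i}\ge D/\sqrt{2r}\ge w$.

#### Step 4: confining $T(R)$ to a small set

We construct a procedure that outputs a list $R$ with $|R|<r$ and a set $U$ with $|U|\le2rJM_0$. Let $\mathcal S$ be the event that $\mathcal B\cap\mathcal N$ holds, the procedure finishes, and $T(R)\subset U$. We will have
$$\mathbb P(\mathcal S)\ge\mathbb P(\mathcal B)/3-3\cdot2^Jn^{-10}.\tag{A.5}$$
In the global case, take $R$ empty and $U=\{1,\dots,n\}$. The construction in the local case is in the spirit of Kleitman and Winston (1982) and Clarkson and Shor (1989).

Call row $i$ *active* if $\delta_i(R)\ge D$ and $\mu_i\ge-a\sqrt{v_i}$. During stage $j$, as long as more than $2rM_0$ rows are active, test one of them chosen uniformly. Then end the stage, call the set of active rows $U_j$, and open block $j$ if $j<J$. Abort as soon as $r$ tests have been made in total. Otherwise output $R$ and $U=\bigcup_jU_j$.

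Given $\varepsilon\in\mathcal B$, each tested row lies in $W$ with probability at most $1/(2r)$. So with probability at least $1/3$, the event $\mathcal N$ holds and no tested row lies in $W$. In that case $\mathcal S$ can fail in only two ways.

*The procedure aborts, and all $r$ tests return at most $w$.* Under $\mathbb Q$, a test of an active row exceeds $w$ with conditional probability at least $\mathbb P(g>a+1)\ge e^{-0.6a^2}$. This outcome thus has $\mathbb Q$-probability at most $\exp(-e^{0.4a^2})\le n^{-10}$. By (A.2) it contributes at most $2^Jn^{-10}$.

*The procedure finishes, and some $i\in T(R)$ is outside $U$.* Fix $i$. Let $m_j$ and $s_j^2$ be the values of $\mu_i$ and $v_i$ at the end of stage $j$. On this event, $\delta_i\ge D$ throughout and $i$ is inactive at the end of each stage. Hence $a_j:=-m_j/s_j>a$ and $s_j\ge w$. Also $s_{j+1}\le s_j/2$ by (A.4).

Add one query of row $i$ on block $j$ at the end of each stage $j$, just before that block is opened. The choices of the procedure ignore these extra answers. Let $\xi_j$ be the extra answer minus its conditional $\mathbb Q$-mean, plus, if $j<J$, the change in $\mu_i$ caused by the tests of stage $j+1$. Terms not reached because of an abort are set to zero.

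Under $\mathbb Q$, $\xi_j$ is a sum of conditionally centered Gaussian increments. The first has variance equal to the contribution of block $j$ to $s_j^2$. Each later one has variance equal to the decrease it causes in $v_i$. These variances add up to at most $s_j^2$. It follows that $\mathbb E_{\mathbb Q}\exp(u\sum_j\xi_j/s_j)\le e^{Ju^2/2}$ for all $u$, and
$$\mathbb Q\Big(\sum_j\xi_j/s_j\ge Ja/3\Big)\le e^{-Ja^2/18}\le n^{-11}.$$

The extra noise variables are independent of the original procedure, and with probability at least $1/2$ they all satisfy $|g|\le\ell$. In that case $\xi_j\ge m_{j+1}-m_j-w$, where $m_{J+1}=S_i>0$. With $a_{J+1}=0$, we get
$$\sum_j\xi_j/s_j\ge\sum_j(a_j-a_{j+1}/2-1)\ge J(a/2-1)\ge Ja/3.$$
By (A.2) and a union bound over $i$, the second outcome contributes at most $2\cdot2^Jn^{-10}$. This proves (A.5).

#### Step 5: sampling near-ties

If the procedure finishes with $U$ nonempty, continue stage $J$ by testing $r$ more rows, drawn independently and uniformly from $U$. Call a test of row $i$ a *hit* if $|\widetilde S_i|\le2w$ and $\delta_i(R')\ge D$, where $R'$ is the list tested before it. Under $\mathbb Q$, a Gaussian variable with standard deviation at least $D/\sqrt{2r}$ lies in $[-2w,2w]$ with probability at most $3\sqrt r\,w/D$. This bounds the conditional probability of a hit.

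On $\mathcal S$ we have $T(R')\subset T(R)\subset U$ and $|T(R')|>r^3M_0w/D$. So under $\mathbb P$, each test is a hit with $|g|\le\ell$ with conditional probability at least $r^2w/(4JD)$. Applying (A.2) to the event of $r$ hits gives
$$\mathbb P(\mathcal S)\Big(\frac{r^2w}{4JD}\Big)^r\le2^J\Big(\frac{3\sqrt r\,w}D\Big)^r.$$
Hence $\mathbb P(\mathcal S)\le2^{J-r}$. Together with (A.5), this proves (A.3).

#### Step 6: conclusion

Let $M_0$ (in the local case), $D$ and $w/(2\sigma\ell)$ range over the powers of two in $[1,2n]$. With probability at least $1-n^{-6}$, the event $\mathcal T$ holds and none of the events $\mathcal B$ does. We may assume $W\ne\emptyset$. Choose $M_0$ with $M\le M_0<2M$. For each pair $(D,w)$, some list $R$ then has $|T(R)|\le2r^3Mw/D$. Take the union of these lists, which has $O(r\ell^2)$ rows.

Inequality (3.1) is trivial for $u\ge1$. Let $u<1$, and let $i\in W$ satisfy $S_i\le ud_i$. Since $S_i\ge1$, we have $D\le d_i<2D$ for one of the values $D$, and $2uD\ge1$. The smallest available $w\ge2uD$ satisfies $w\le4\sigma\ell uD$, and $i$ belongs to the set $T(R)$ of the pair $(D,w)$. Summing over $D$ bounds the number of such rows by $Cr^3\sigma\ell^2Mu$. ∎

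### A.2 Proof of Theorem 3.1

Let $(\Lambda,M)$ be either pair in Proposition 3.1, with $\Lambda\ge2$, and put $x=10\Lambda\ell$. Fix a set $R$ of at most $\Lambda$ rows, a possible value $y$ of $A_R\varepsilon$, and an integer $0\le h\le\log_2n$. There are at most $n^{3\Lambda}$ such triples.

#### Step 1: completing the diagonal

Let $\Pi_i$ be the orthogonal projection of $A_i$ onto the span of the rows in $R$, so that $d_i=\|A_i-\Pi_i\|$. Let $b_i\in\{0,1\}$ be nearest to $\Pi_{ii}$. Set
$$S_i'=S_i+b_i(\varepsilon_i-1),\qquad W'=\{i:S'_i>0\},\qquad E_i=A_i+b_ie_i-\Pi_i,$$
where $e_i$ is the $i$th coordinate vector. Then $W'\subset W$, and $\varepsilon_i=-1$ on $W\setminus W'$. Therefore
$$\sum_{i\in W}\varepsilon_i\le\sum_{i\in W'}\varepsilon_i.\tag{A.6}$$
For $i\in W'$ we have $S_i\le S_i'+2\le3S_i'$.

On the event $\{A_R\varepsilon=y\}$ we have $S_i'=c_i+E_i\varepsilon$, where the constant $c_i$ depends only on $(R,y)$. Also $\sum_{j\ne i}E_{ij}^2\le d_i^2$. Since $A_i\in\{0,1\}^n$, Lemma C.2 shows that $G=\{i:E_{ii}^2>2^{-h}d_i^2\}$ has at most $80\Lambda^22^h$ elements.

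#### Step 2: nested partitions

Give each index an independent uniform binary string of length $h$. The *cell* $C_q(i)$ is the set of indices sharing their first $q$ bits with $i$. By Markov's inequality applied to the off-diagonal terms, each $i\notin G$ satisfies, with probability at least $1/2$,
$$\sum_{j\in C_q(i)}E_{ij}^2\le(2h+3)\,2^{-q}d_i^2\qquad\text{for all }0\le q\le h.\tag{A.7}$$
So some choice of strings works for half of these rows. Repeating on the remaining rows splits the complement of $G$ into at most $2\ell$ groups, each with its own fixed strings satisfying (A.7).

#### Step 3: telescoping

Fix a group $H$. For $i\in H$, set $\chi_{i,-1}=0$ and
$$\chi_{i,q}=\mathbf 1\Big\{c_i+\sum_{j\notin C_q(i)}E_{ij}\varepsilon_j>x2^{-q/2}d_i\Big\},\qquad0\le q\le h.$$
By (A.7) and Hoeffding's inequality, each of the bounds
$$\Big|\sum_{j\in C_q(i)}E_{ij}\varepsilon_j\Big|\le x2^{-q/2}d_i\tag{A.8}$$
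fails with probability at most $2e^{-x}$.

Let $I$ be a cell of level $q$. For $i\in I\cap H$, the difference $\chi_{i,q}-\chi_{i,q-1}$ does not depend on $\varepsilon_I$. Conditioning on the other signs shows that
$$\sum_{i\in I\cap H}\varepsilon_i(\chi_{i,q}-\chi_{i,q-1})\le\big(2x\,\#\{i\in I\cap H:\chi_{i,q}\neq\chi_{i,q-1}\}\big)^{1/2}\tag{A.9}$$
fails with probability at most $e^{-x}$. Hence (A.8) and (A.9) hold for all triples, groups, rows and cells, except with probability at most $n^{3\Lambda+2}e^{-x}\le n^{-6}$.

#### Step 4: conclusion

Suppose that these bounds and (3.1) hold, and that $W\ne\emptyset$. Take the set $R$ from Proposition 3.1, $y=A_R\varepsilon$, and $h$ with $2^h\le M^{2/3}<2^{h+1}$.

By (A.8), $\chi_{i,q}=1$ implies $i\in W'$, and $S_i'>2x2^{-q/2}d_i$ implies $\chi_{i,q}=1$. So $\chi_{i,q}\ne\mathbf 1\{i\in W'\}$ forces $i\in W$ and $S_i\le6x2^{-q/2}d_i$. By (3.1), this happens for at most $6x\Lambda M2^{-q/2}$ rows. The same count holds trivially for $q=-1$. Thus $\chi_{i,q}\ne\chi_{i,q-1}$ for at most $15x\Lambda M2^{-q/2}$ rows.

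Sum (A.9) over the $2^q$ cells with the Cauchy–Schwarz inequality, and then over $q$:
$$\sum_{i\in H\cap W'}\varepsilon_i\le\sum_{q=0}^hx\sqrt{30\Lambda M}\,2^{q/4}+6x\Lambda M2^{-h/2}\le Cx\Lambda M^{2/3}.$$
Adding up the groups and $|G|$, and using (A.6), gives $\sum_{i\in W}\varepsilon_i\le C\Lambda^2\ell^2M^{2/3}$. The total failure probability for the two choices of $(\Lambda,M)$ is at most $4n^{-6}$. ∎

### A.3 Proof of Theorem 3.2

Take a Poisson process $\Xi$ of labeled points with intensity $2nP_{(X,Y)}$. Give each point an independent uniform mark, used to break distance ties, and an independent fair sign. The points with signs $+$ and $-$ form independent Poisson processes $\Xi^+$ and $\Xi^-$. The event $|\Xi^+|=n$ has probability at least $1/(e\sqrt n)$. Conditionally on it, $\Xi^+$ ordered by its marks is distributed as $\mathcal D_n$.

Fix $k$, and put $a_1=\lceil k/2\rceil$ and $a_0=k+1-a_1$. The $k$NN rule predicts $y$ at $x$ exactly when, in the order of distance from $x$, at least $a_y$ training points labeled $y$ precede the $a_{1-y}$th point labeled $1-y$. If there is no such point, all points labeled $y$ count. We use this criterion to define a correct prediction for training sets of any size.

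Classify each point $i\in\Xi$ using the training set $\Xi^+\setminus\{i\}$. Let $G$ be the set of points where this prediction is correct and $f^\star$ is wrong. Let $B$ be the set where it is wrong and $f^\star$ is correct. Write $G^\pm$ and $B^\pm$ for the numbers of their points of each sign.

Fix $y$, and condition on $\Xi$ and on the signs of the points labeled $1-y$. Let $\varepsilon$ be the remaining signs. For a point $i$ labeled $y$, a correct prediction is then an event $\{A_i\varepsilon>t_i\}$, where $A$ is a fixed $0$–$1$ matrix with zero diagonal and $t_i$ is never attained. A wrong prediction is $\{A_i(-\varepsilon)>-t_i\}$.

If $|\Xi|\le3n$, pad $A$ to size $3n$. Apply Theorem 3.1 with $\varepsilon$ to $G$, and with $-\varepsilon$ to $B$, giving irrelevant rows a threshold that cannot be exceeded. Summing over $y$, we get
$$G^+-G^-\le\Lambda_n(G^++G^-)^{2/3},\qquad B^--B^+\le\Lambda_n(B^++B^-)^{2/3},$$
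and both differences are also at most $\lambda_nn^{2/3}$. These bounds hold for all $k<n$ except with probability $O(n^{-4})$.

If $G^+>2G^-$, the first inequality forces $G^+-G^-\le9\Lambda_n^3$. If $B^--B^+>0$, then $B^++B^-\le2B^-$. After enlarging the constants, we therefore have
$$(B^--G^-)-(B^+-G^+)\le\min\big\{\lambda_nn^{2/3},\ \Lambda_n(B^-+G^-+1)^{2/3}\big\}.\tag{A.10}$$

Now condition on $|\Xi^+|=n$, which multiplies the failure probability by at most $e\sqrt n$. Then $B^+-G^+=n\widehat{\mathcal E}_1(k,\mathcal D_n)$. Given $\Xi^+$, the counts $B^-$ and $G^-$ are Poisson. Their means have difference $n\mathcal E(\mathcal A_k^{\mathcal D_n})$ and sum $n\Delta$, where $\Delta=\Delta(\mathcal A_k^{\mathcal D_n})$. By Bernstein's inequality, each count is within $C(\sqrt{n\Delta\ell}+\ell)$ of its mean, except with probability $n^{-5}$. Substituting in (A.10) and dividing by $n$ proves the theorem. ∎

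## B Proof of the lower bound

We prove Theorem 4.2. Constants here depend only on $\beta$, and $\zeta=2\eta-1$.

**The distribution.** Let $s=2\lceil C_1n^{2/(3+\beta)}\rceil$, and let $J$ be the largest integer with $2^{1-J}\ge(C_0/\sqrt s)^\beta$. The constants $C_0$ and then $C_1$ are chosen large. When $\beta=0$, $J=1$.

- For $1\le j\le J$, place a *large atom* of mass $2^{-j}$ at $z_j=4^{-j}$. Set $\zeta(z_1)=1$ and $\zeta(z_j)=2^{(1-j)/\beta}$ for $j\ge2$.
- Divide the remaining mass $2^{-J}$ equally among $q=\lfloor2^{-J}n/(2s)\rfloor$ *small atoms* in $[0,4^{-J-1}]$, each with $\zeta=1/(40\sqrt s)$.

Then $q\asymp\sqrt s$, and $q\le\sqrt s/10$ when $C_1$ is large.

The Bayes rule is $f^\star\equiv1$. Since $\mathbb E\,\zeta(X)\ge1/2$, the choice $k=N$ and Hoeffding's inequality give $\mathcal E_N^\star\le e^{-N/8}$. Condition (2.1) holds with $K=(40C_0)^\beta$, because $P_X(\zeta\le\zeta(z_j))=\zeta(z_j)^\beta$ and $2^{-J}\le(C_0/\sqrt s)^\beta$.

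For smoothness, take two distinct atoms $x,x'$, not both small, and let $z_j$ be the one further to the right. The ball $B(x,|x-x'|)$ contains $z_j$ or $[0,z_j/4]$, so it has mass at least $2^{-j}$. If $\alpha\beta\le1$, then $|\eta(x)-\eta(x')|\le\zeta(z_j)/2\le2^{\alpha-1}2^{-j\alpha}$, as required.

**An event of probability one half.** With probability $1-o(1)$, every atom receives at least $s$ observations and every small atom at most $4s$. Condition on such covariates. At an atom $z$, let $T_z$ be the sum of all the values $2Y_i-1$, and $V_z$ the sum of the first $s$ of them. Consider the following events.

1. *Every large atom has $V_z>0$ and $T_z>0$.* This is certain if $\beta=0$. Otherwise $\zeta(z_j)\ge2^{(J-j)/\beta}C_0/\sqrt s$, so by Hoeffding's inequality it fails with probability at most $2\sum_{i\ge0}\exp(-C_0^24^{i/\beta}/2)\le1/10$.
2. *Every small atom has $V_z\ne0$.* This fails with probability at most $q/\sqrt s\le1/10$.
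3. *$\sum_{z\text{ small}}T_z^2\le50qs$.* Since $\mathbb E\,T_z^2\le5s$, this fails with probability at most $1/10$.
4. *$\sum_{z\text{ small}}(-T_z)\mathbf 1\{V_z<0\}\ge q\sqrt s/10$.* The terms are independent, with variance at most $5s$. By the central limit theorem, their means are at least $\mathbb E(V_z)_--3\sqrt s/40\ge\sqrt s/5$ for large $s$. So this fails with probability at most $500/q=o(1)$.

For large $n$, all of this holds with probability at least $1/2$. We work on that event.

**The selected $k$.** Take $k_0=s-1$. Every L1O vote at $z$ with $k_0$ neighbors equals $V_z\pm1$. Since $V_z$ is even and nonzero, the vote has the sign of $V_z$. Hence
$$-n\widehat{\mathcal E}_1(\hat k_1,\mathcal D_n)\ge-n\widehat{\mathcal E}_1(k_0,\mathcal D_n)=\sum_z(-T_z)\mathbf 1\{V_z<0\}\ge q\sqrt s/10.$$

For any $k$, an observation misclassified by $\mathcal A_k^{\mathcal D_n}$ is still misclassified when it is left out, because deleting it cannot reduce the count of the winning label. Let $Q$ be the number of small atoms where $\hat f_1=0$. Events 1 and 3 give
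$$-n\widehat{\mathcal E}_1(\hat k_1,\mathcal D_n)\le\sum_z(-T_z)\mathbf 1\{\hat f_1(z)=0\}\le\sqrt{50\,Q\,qs}.$$
Thus $Q\ge q/5000$. Each small atom has mass at least $2s/n$, so
$$\mathcal E(\hat f_1)\ge\frac q{5000}\cdot\frac{2s}n\cdot\frac1{40\sqrt s}\asymp\frac sn\asymp n^{-\frac{1+\beta}{3+\beta}}.\qquad∎$$

## C Technical results

### C.1 A Gaussian upper bound on densities

**Lemma C.1.** *Let $n$ be large, $r\ge(\log n)^2$ and $\tau\ge r^3$. Let $B$ be a $0$–$1$ matrix with $t\le2r$ rows and at most $n$ columns, and put $\Sigma=BB^\top+\tau^2I$. Let $f$ be the density of $B\varepsilon+\tau g$, where $g$ is an independent standard Gaussian vector, and let $\varphi$ be the $N(0,\Sigma)$ density. Then $f(y)\le2\varphi(y)$ whenever $y^\top\Sigma^{-1}y\le r^3$.*

*Proof.* Put $z=\Sigma^{-1}y$, so that $\|z\|\le r^{3/2}/\tau\le r^{-3/2}$. Fourier inversion of $e^{\langle z,\cdot\rangle}f$ gives
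$$f(y)\le(2\pi)^{-t}e^{-\langle z,y\rangle}\int e^{\tau^2(\|z\|^2-\|\omega\|^2)/2}\prod_b\big|\cosh(\langle b,z\rangle+\mathrm i\langle b,\omega\rangle)\big|\,d\omega,$$
where $b$ runs over the columns of $B$, so that $\|b\|\le\sqrt{2r}$. We have $|\cosh(u+\mathrm iv)|^2=\cosh^2u-\sin^2v$. This is always at most $e^{u^2}$, and it is at most $e^{u^2-(1-4/r^2)v^2}$ when $|u|,|v|\le\sqrt2/r$. Splitting the integral at $\|\omega\|=r^{-3/2}$ yields
$$f(y)\le\frac{e^{-y^\top\Sigma^{-1}y/2}}{(2\pi)^t}\Big[\int e^{-(1-4/r^2)\,\omega^\top\Sigma\omega/2}\,d\omega+e^{-r^3/4}\int e^{-\tau^2\|\omega\|^2/4}\,d\omega\Big].$$
Hadamard's inequality gives $\det(\Sigma/\tau^2)\le(n+1)^t$. Hence
$$f(y)/\varphi(y)\le(1-4/r^2)^{-r}+e^{-r^3/4}(2n+2)^r\le2.\qquad∎$$

### C.2 Diagonal entries of low-rank matrices

The proof below adapts a standard rank argument (see Alon, 2009).

**Lemma C.2.** *Let $\Pi_1,\dots,\Pi_n$ lie in a subspace of $\mathbb R^n$ of dimension at most $\Lambda$, where $\Lambda\ge1$. Let $\kappa(x)$ be the distance from $x$ to $\{0,1\}$. For every $N\ge1$, the set*
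$$G=\Big\{i:\ \sum_j\kappa(\Pi_{ij})^2<N\kappa(\Pi_{ii})^2\Big\}$$
*has at most $80\Lambda^2N$ elements.*

*Proof.* Keep each element of $G$ independently with probability $1/(2N)$. Then discard every kept $i$ for which the sum of $\kappa(\Pi_{ij})^2$ over the other kept $j$ exceeds $\kappa(\Pi_{ii})^2$. By Markov's inequality, each $i$ survives with probability at least $1/(4N)$. So there is $G'\subset G$ with $|G'|\ge|G|/(4N)$ and
$$\sum_{j\in G'\setminus\{i\}}\kappa(\Pi_{ij})^2\le\kappa(\Pi_{ii})^2\qquad\text{for all }i\in G'.$$

Let $\psi(x)=x(x-1)$. Then $|\psi|=\kappa\bar\kappa$, where $\bar\kappa(x)=\max(|x|,|x-1|)$ lies between $\max(1/2,\kappa(x))$ and $1+\kappa(x)$. Consequently $\kappa(x')\le\kappa(x)\ne0$ implies $|\psi(x')/\psi(x)|\le3\kappa(x')/\kappa(x)$.

The matrix $\big(\psi(\Pi_{ij})/\psi(\Pi_{ii})\big)_{i,j\in G'}$ therefore has trace $|G'|$ and squared Frobenius norm at most $10|G'|$. Since $(\text{trace})^2\le\text{rank}\cdot\|\cdot\|_F^2$, its rank is at least $|G'|/10$. Its rows are spanned by the restrictions to $G'$ of a basis of the subspace and of the entrywise products of two basis vectors. So its rank is at most $2\Lambda^2$, and $|G|\le4N\cdot20\Lambda^2$. ∎
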